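\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\hM}{\widehat M}
\newcommand{\hU}{\widehat U}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Liouv}{\mathrm{Liouv}}
\DeclareMathOperator{\dive}{div}

\title{Gibbs $su$-states and transverse invariant measures:\\ a proof by integration by parts}
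\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Alvarez on foliations with negatively curved leaves. It states that if a measure invariant under the foliated geodesic flow has Lebesgue disintegration along both the stable and the unstable manifolds, then it is locally the product of the Liouville measure and a transverse invariant measure.

We show, by integration by parts, that the integral of the divergence of a tangent vector field is bounded by the uniform norm of the field. Hyperbolicity then forces this integral to vanish. The absolute continuity of the stable and unstable holonomies is not used.
\end{abstract}

\section{Introduction}

Let $\F$ be a smooth foliation of a closed manifold $M$, with leaves of dimension $p\geq2$. A \emph{negatively curved leafwise metric} gives each leaf a $C^\infty$ Riemannian metric of negative sectional curvature, which depends continuously on the transverse parameter in the $C^\infty$ topology. The unit tangent bundles of the leaves form a foliation $\hF$ of a compact space $\hM$, and their geodesic flows form the \emph{foliated geodesic flow} $G_t$. This flow is hyperbolic inside the leaves, so it has stable and unstable foliations $\W^s$ and $\W^u$. A \emph{Gibbs $su$-state} is a $G_t$-invariant probability measure whose conditional measures are in the Lebesgue class along both of them.

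\paragraph{Gibbs states and transverse measures.}
Few foliations carry a transverse invariant measure. Plante \cite{Pl} obtained one from a leaf of subexponential growth. For foliations by hyperbolic surfaces, one is provided by any measure invariant under the geodesic flow and the two horocycle flows, because these generate an action of $PSL_2(\R)$ (see \cite{Ma}). The main result of Alvarez's paper \cite{Al} extends this last criterion to variable curvature and to all dimensions.

\begin{maintheorem}[Alvarez]\label{main}
Consider a closed foliated manifold $(M,\F)$ with a negatively curved leafwise metric. Every Gibbs $su$-state of $G_t$ is totally invariant: it is locally the product of the Liouville measure of the leaves of $\hF$ and a transverse invariant measure. In particular, if a Gibbs $su$-state exists, then $\F$ has a transverse invariant measure.
\end{maintheorem}

Alvarez and Yang \cite{AY} rely on this theorem to construct physical measures for transversally conformal foliations.

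The proof in \cite{Al}, which is the only one we know of, computes the conditional measures of the state in the plaques of $\hF$. It needs the H\"older continuity of the invariant bundles, the absolute continuity of the holonomies with a formula for their Jacobians, the density of the Liouville measure in local product coordinates, and the densities of Gibbs $u$-states, obtained by iterating unstable discs. The theorem results from a cancellation between these formulas.

\paragraph{A proof by integration by parts.}
We study instead the linear form
\[
D(Y)=\int_{\hM}\dive Y\,d\mu
\]
on vector fields tangent to $\hF$. Total invariance of $\mu$ follows from $D=0$, and we reach this in three steps.
\begin{enumerate}
\item A Gibbs $su$-state allows integration by parts along the unstable manifolds, the stable manifolds and the orbits.
\item No covector annihilates all three directions, so the leafwise Fourier transform of $\mu$ decays rapidly. This gives $|D(Y)|\leq C\sup|Y|$.
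\item Hence $D$ is defined on continuous fields, and these can be split along the invariant bundles. Since $D$ is invariant under the flow, it vanishes on each bundle.
\end{enumerate}
The only result of hyperbolic dynamics that we quote is the stable manifold theorem, which already underlies the definition of Gibbs states. We need no holonomy map of $\W^s$ or $\W^u$, no product structure and no ergodic theorem. The invariant bundles only have to be continuous from one invariant manifold to the next.

\paragraph{Origin of the ideas.}
The divergence criterion is a classical form of Sullivan's description of transverse invariant measures as foliation cycles \cite{Su}; see \cite[Theorem 4.3]{CLR}. The formula of the first step is the infinitesimal version of the Pesin--Sinai density formula \cite{PS}, and is familiar from Ruelle's work on linear response \cite{Ru}. We derive it directly from the invariance of $\mu$.

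The second step adapts to measures the Fourier argument by which Hurder and Katok \cite{HK} proved that a function smooth along the stable and unstable foliations is smooth (see also \cite{LMM,Jo}). The closest work in method is that of Guedes Bonthonneau, Guillarmou and Weich \cite{GGW}. They characterize the SRB measures of smooth Anosov actions on closed manifolds by their wave front sets, using anisotropic spaces and the absolute continuity of the foliations. Leafwise Fourier estimates also appear in the recent work \cite{BEFR} on random diffeomorphisms. Our contribution is to combine these ideas, in an elementary form, into a proof of Theorem \ref{main}.

\paragraph{Organization of the paper.}
Section \ref{s:transverse} contains the divergence criterion. In Section \ref{s:flow} we recall the stable manifold theorem and carry out the first step. The other two steps occupy Section \ref{s:proof}.

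\section{Transverse measures and leafwise divergence}\label{s:transverse}

\subsection{Definitions}

\paragraph{Smoothness along a lamination.}
Let $\W$ be a lamination of a compact space, with charts $P\times T$ and plaques $P\times\{x\}$. A function, tensor field or map is \emph{$\W$-smooth} if, in charts, it has derivatives of all orders along the plaques and these are continuous on $P\times T$. There are $\W$-smooth partitions of unity \cite[Chapter 11]{CC}. Thus $\W$-smooth functions and tangent vector fields are uniformly dense among continuous ones. We write $\|\cdot\|$ for the uniform norm.

\paragraph{Charts.}
Fix a finite good atlas $U_i\simeq P_i\times T_i$ of $\F$. This means that the $P_i$ are open cubes, that each chart is relatively compact in a larger one, and that a plaque $P_i(x)$ of $U_i$ meets at most one plaque of $U_j$, denoted by $P_j(\tau_{ij}x)$. Orthonormalizing the coordinate frame identifies the part $\hU_i$ of $\hM$ above $U_i$ with $Q_i\times T_i$, where $Q_i=P_i\times S^{p-1}$ is connected and orientable.

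The leaves of $\hF$ have dimension $n=2p-1$. They carry the Sasaki metric, which is $\hF$-smooth and whose volume is the Liouville measure. We denote by $\dive$ the corresponding leafwise divergence.

\paragraph{Totally invariant measures.}
A \emph{transverse invariant measure} for $\F$ is a family of finite measures $\nu_i$ on the $T_i$, not all zero, which is preserved by the maps $\tau_{ij}$. A measure $\mu$ on $\hM$ is \emph{totally invariant} if, for some such family,
\begin{equation}\label{e:total}
\mu_{|\hU_i}=\int_{T_i}\Liouv_{T^1P_i(x)}\,d\nu_i(x)\qquad\text{for all }i.
\end{equation}

\subsection{A criterion for total invariance}

\begin{lemma}\label{l:criterion}
Let $\mu$ be a probability measure on $\hM$ such that $\int\dive Y\,d\mu=0$ for every $\hF$-smooth vector field $Y$ tangent to $\hF$. Then $\mu$ is totally invariant.
\end{lemma}

\begin{proof}
In $\hU_i\simeq Q_i\times T_i$, write the Liouville measure as $\ell(q,x)\,dq$, where $dq$ is the standard volume of $Q_i$. The function $\ell$ is bounded away from $0$ and $\infty$. Let $h\in C_c(T_i)$, and let $f\in C_c^\infty(Q_i)$ have integral zero. Since $Q_i$ is connected, $f$ is the $dq$-divergence of a compactly supported smooth field $Z$ (see \cite[\S 5]{BT}). The field $h\ell^{-1}Z$ has divergence $hf\ell^{-1}$, so $\int hf\ell^{-1}d\mu=0$.

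Now fix $f_0\geq0$ in $C_c^\infty(Q_i)$ with integral one, and let $\nu_i$ be the projection of $f_0\ell^{-1}\mu$ to $T_i$. For any $f\in C_c^\infty(Q_i)$, the above applies to $f-(\int f\,dq)f_0$ and gives
\[
\int hf\ell^{-1}\,d\mu=\int f\,dq\int h\,d\nu_i.
\]
Thus $\ell^{-1}\mu=dq\otimes\nu_i$ in $\hU_i$, which is \eqref{e:total}.

For $x$ in the domain of $\tau_{ij}$, let $w(x)>0$ be the Liouville volume of $T^1(P_i(x)\cap P_j(\tau_{ij}x))$. Computing the projection of $\mu_{|\hU_i\cap\hU_j}$ to $T_i$ in the two charts, we get $w\,\nu_i=w\,(\tau_{ij}^{-1})_*\nu_j$. Hence $\tau_{ij}$ preserves the family $(\nu_i)$.
\end{proof}

\section{Gibbs states of the foliated geodesic flow}\label{s:flow}

\subsection{Invariant foliations}

The maps $G_t$ are $\hF$-smooth and preserve the Liouville measure of each leaf. Their generator $X$ has unit length. For the following classical facts, see \cite[Chapter IV]{Ba} and \cite{Sh}; the version for laminations is in \cite[\S\S 2.3 and 4.1]{BGM}.

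\begin{theorem}[Stable manifold theorem]\label{t:stable}
There are a continuous invariant splitting $T\hF=E^s\oplus E^c\oplus E^u$, with $E^c=\R X$, and constants $C,a>0$ such that
\[
\|DG_t|_{E^s}\|\leq Ce^{-at}\quad\text{and}\quad\|DG_{-t}|_{E^u}\|\leq Ce^{-at}\qquad(t\geq0).
\]
The bundles $E^s$ and $E^u$ are tangent to $G_t$-invariant laminations $\W^s$ and $\W^u$. Their plaques are $C^\infty$ discs in the leaves of $\hF$, which vary continuously in the $C^r$ topology for every $r$.
\end{theorem}

Let $\W^c$ be the lamination by orbits. For $*\in\{s,c,u\}$, the last assertion shows that $\hF$-smooth functions, the maps $G_t$ and the metric induced on $E^*$ are $\W^*$-smooth. We denote by $\nabla^*$ and $\dive^*$ the gradient and the divergence in the leaves of $\W^*$.

\begin{defi}
A \emph{Gibbs $u$-state} is a $G_t$-invariant probability measure whose conditional measures in the plaques of every chart of $\W^u$ are equivalent to their Riemannian volume $\Leb$. Replacing $\W^u$ by $\W^s$ defines \emph{Gibbs $s$-states}. A \emph{Gibbs $su$-state} has both properties.
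\end{defi}

We shall only use that the conditional measures are absolutely continuous.

\subsection{Integration by parts}

\begin{proposition}\label{p:parts}
Let $\mu$ be a Gibbs $su$-state and let $*\in\{s,c,u\}$. There is a $\W^*$-smooth $1$-form $\omega^*$ on $E^*$ such that, for every $\W^*$-smooth section $Y$ of $E^*$,
\begin{equation}\label{e:parts}
\int\big(\dive^*Y+\omega^*(Y)\big)\,d\mu=0.
\end{equation}
\end{proposition}

\begin{proof}
For $*=c$ take $\omega^c=0$: we have $\dive^c(fX)=Xf$, and $\int Xf\,d\mu=0$ by invariance of $\mu$. The other two cases are exchanged by reversing time, so let $*=u$. Choose $t_0>0$ such that $g=G_{-t_0}$ satisfies $\|Dg|_{E^u}\|\leq1/2$, and put
\[
\varphi=\log\left|\det Dg|_{E^u}\right|,\qquad\varphi_m=\varphi\circ g^m.
\]

\emph{Step 1. The form $\omega^u$.} Let $|f|_r$ be the supremum over $\hM$ of the operator norm of the $r$-th covariant derivative of $f$ along $\W^u$. The derivatives of $g$ along $\W^u$ are bounded, by compactness, so the chain rule gives
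\[
|f\circ g|_r\leq2^{-r}|f|_r+C_r\sum_{1\leq j<r}|f|_j\qquad(r\geq1).
\]
It follows that $|\varphi_m|_r=O(2^{-m})$ for each $r\geq1$. This is immediate for $r=1$. For $r\geq2$, induction on $r$ gives $|\varphi_{m+1}|_r\leq\frac14|\varphi_m|_r+O(2^{-m})$, so that $2^m|\varphi_m|_r$ is bounded. Therefore
\[
\omega^u=\sum_{m\geq0}d\varphi_m|_{E^u}
\]
converges uniformly with all its derivatives along $\W^u$, and is $\W^u$-smooth.

\emph{Step 2. Contracting the field.} Put $Y_m=(g^m)_*Y$, so that $\|Y_m\|\leq2^{-m}\|Y\|$. The logarithm of the Jacobian of $g^m$ along $\W^u$ is $\sum_{j<m}\varphi_j$. The change of variables formula for the divergence thus reads
\[
(\dive^uY_m)\circ g^m=\dive^uY+\sum_{j<m}d\varphi_j(Y).
\]
So the functions $\dive^uY_m$ are uniformly bounded. Moreover, as $\mu$ is invariant, $\int\dive^uY_m\,d\mu$ converges to the left-hand side of \eqref{e:parts}.

\emph{Step 3. The limit is zero.} If $W$ is an unstable plaque and $\psi\in C_c^\infty(W)$, then
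\[
\int_W\psi\,\dive^uY_m\,d\Leb=-\int_Wd\psi(Y_m)\,d\Leb\longrightarrow0.
\]
Since $\dive^uY_m$ is uniformly bounded, the first integral tends to zero for every $\psi\in L^1(W)$, by density. Cut $\hM$ into finitely many Borel sets, each contained in a chart of $\W^u$. On each of them, $\mu$ is an average over the plaques $W$ of measures $\psi_W\,\Leb$ with $\|\psi_W\|_{L^1}\leq1$. By dominated convergence, $\int\dive^uY_m\,d\mu\to0$.
\end{proof}

\section{Total invariance of Gibbs $su$-states}\label{s:proof}

In this section $\mu$ is a Gibbs $su$-state, and $D(Y)=\int\dive Y\,d\mu$ for every $\hF$-smooth vector field $Y$ tangent to $\hF$. By Lemma \ref{l:criterion}, Theorem \ref{main} will follow once we know that $D=0$.

\subsection{Decay of the leafwise Fourier transform}

We now use charts $U\simeq P\times T$ of $\hF$ with $P$ open in $\R^n$, and denote the coordinates by $(z,x)$.

\begin{lemma}\label{l:decay}
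Every point of $\hM$ lies in a chart $U\simeq P\times T$ with the following property. For every $\hF$-smooth function $b$ with compact support in $U$ and every integer $r\geq0$, there is a constant $C$ such that
\[
\left|\int b(z,x)\,h(x)\,e^{ik\cdot z}\,d\mu\right|\leq\frac{C\,\|h\|}{(1+|k|)^{r}}
\]
for all $k\in\R^n$ and all bounded continuous functions $h:T\to\C$.
\end{lemma}

\begin{proof}
Take a chart around the given point $v_0$. For a unit vector $\theta\in\R^n$, let $\phi_\theta(z,x)=\theta\cdot z$. Since $E^s$, $E^c$ and $E^u$ span $T\hF$, the three gradients $\nabla^*\phi_\theta$ do not all vanish at $v_0$. They are linear in $\theta$ and continuous in the point. By compactness of the unit sphere, we can shrink $U$ and find $c>0$ such that, for each $\theta$, some $*\in\{s,c,u\}$ satisfies
\[
|\nabla^*\phi_\theta|\geq c\quad\text{throughout }U.
\]

The estimate is trivial for $|k|\leq1$. Let $k=\lambda\theta$ with $\lambda\geq1$, choose $*$ as above, and put
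\[
Z=\frac{\nabla^*\phi_\theta}{|\nabla^*\phi_\theta|^2},\qquad Lf=\dive^*(fZ)+\omega^*(fZ),\qquad I(f)=\int f\,h\,e^{ik\cdot z}\,d\mu,
\]
where $f$ is $\W^*$-smooth with compact support in $U$. Then $Lf$ is a function of the same kind. We have $Z\phi_\theta=1$, and $Zh=0$ because $Z$ is tangent to the plaques of $U$. Applying \eqref{e:parts} to the real and imaginary parts of $fhe^{ik\cdot z}Z$, we obtain
\[
i\lambda I(f)+I(Lf)=0.
\]
Iterating $r$ times gives $|I(b)|\leq\lambda^{-r}\|L^rb\|\,\|h\|$. Finally, $\|L^rb\|$ is bounded independently of $\theta$. Indeed, $\nabla^*\phi_\theta$ is linear in $\theta$ and has norm at least $c$, so each derivative of $Z$ along $\W^*$ is bounded on the support of $b$, uniformly in $\theta$.
\end{proof}

\begin{proposition}\label{p:bound}
There is a constant $C$ such that $|D(Y)|\leq C\|Y\|$ for every $\hF$-smooth vector field $Y$ tangent to $\hF$.
\end{proposition}

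\begin{proof}
By a partition of unity, we may assume that $Y$ is supported in a fixed compact subset $K$ of a chart given by Lemma \ref{l:decay}. Let $\chi$ be $\hF$-smooth, compactly supported in this chart and equal to $1$ on $K$. Write the Liouville measure as $\ell(z,x)\,dz$, and write $\ell Y=\sum_jf_j\,\partial/\partial z_j$. Then
\[
\dive Y=b\sum_{j=1}^n\frac{\partial f_j}{\partial z_j},\qquad\text{where }b=\chi/\ell.
\]
The partial Fourier transforms $\hat f_j(k,x)=\int f_j(z,x)e^{-ik\cdot z}dz$ are continuous, decay rapidly in $k$ uniformly in $x$, and satisfy $|\hat f_j|\leq C_K\|Y\|$. Fourier inversion and Fubini's theorem give
\[
D(Y)=\frac1{(2\pi)^n}\sum_{j=1}^n\int_{\R^n}ik_j\left(\int b(z,x)\,\hat f_j(k,x)\,e^{ik\cdot z}\,d\mu\right)dk.
\]
For each $k$, apply Lemma \ref{l:decay} with $h=\hat f_j(k,\cdot)$ and $r=n+2$. We get
\[
|D(Y)|\leq C'\,\|Y\|\int_{\R^n}\frac{|k|\,dk}{(1+|k|)^{n+2}},
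\]
and this integral is finite.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

By Proposition \ref{p:bound}, $D$ extends to a bounded linear form on the space of continuous sections of $T\hF$. The flow preserves the Liouville measure, so $\dive(G_{t*}Y)=(\dive Y)\circ G_{-t}$ when $Y$ is $\hF$-smooth. It also preserves $\mu$, whence
\[
D(G_{t*}Y)=D(Y)\qquad(t\in\R).
\]
By density, this identity holds for all continuous $Y$.

Write such a field as $Y=Y^s+fX+Y^u$, with continuous components in $E^s$, $E^c$ and $E^u$. Since $\|G_{t*}Y^s\|$ and $\|G_{-t*}Y^u\|$ tend to zero as $t\to+\infty$, we have $D(Y^s)=D(Y^u)=0$. When $f$ is $\hF$-smooth, $D(fX)=\int Xf\,d\mu=0$, because $\dive X=0$ and $\mu$ is invariant. By density, $D(fX)=0$ for continuous $f$ as well.

Thus $D=0$. By Lemma \ref{l:criterion}, $\mu$ is totally invariant and $\F$ has a transverse invariant measure. \qed

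\begin{rem}
The last argument applies to any invariant probability measure for which the bound of Proposition \ref{p:bound} holds. For a measure with a smooth density, this bound follows from one ordinary integration by parts in each chart. So a smooth $G_t$-invariant probability measure is totally invariant, which is Corollary B of \cite{Al}.
\end{rem}

\begin{rem}
We never differentiated transversally to $\F$, so the proof also covers compact laminations with $C^\infty$ leaves. It does use the $C^\infty$ regularity of the leafwise metric assumed in Theorem \ref{main}, through the $n+2$ integrations by parts. Alvarez remarks that his argument would work for $C^3$ metrics, and we make no claim in that regularity.
\end{rem}

\end{document}
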